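\documentclass[twoside,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\centering\scshape}{\arabic{section}}{0.5em}{}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\angt}{\langle t\rangle}
\newcommand{\bn}{\mathbf n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\dv}{div}

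\begin{document}

\title{\normalsize\bf GLOBAL ILL-PREPARED SOLUTIONS OF THE 3D NAVIER--STOKES EQUATIONS IN THE HALF SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global regularity for the three dimensional Navier--Stokes equations in the half space, with the no-slip condition, for data $(\e^{-1}u_{0,1},u_{0,2},w_0)(\e x_1,x_2,z)$. The profile is localized, analytic in $x_1$, and small independently of $\e$, so that the data have size at least of order $\e^{-1}$ in the critical norms. Chemin, Gallagher and Paicu \cite{CGP} reached this amplitude on $\mathbb T^2\times\bR$. For a noncompact cross section, the best published amplitude known to us is $\e^{-\alpha}$ with $\alpha<1$. If the second tangential variable is also slow, at a rate $\e_2$, the smallness condition acquires the factor $\log(1+\e_2^{-1})$, and we show that our uniform estimates fail without it. In particular, boundary layer data of amplitude $c/|\log\nu|$ generate global smooth flows with viscosity $\nu$, and Prandtl's approximation holds for them with error $O(\sqrt\nu)$ up to the time $1/\nu$. The proof uses fast decay in time to control the analytic radius, as Pan and Xu \cite{PX} do for the Prandtl equations.
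\end{abstract}

\section{Introduction}

We study large solutions of the incompressible Navier--Stokes equations in the half space $\bR^3_+=\{(x_h,z):\ x_h=(x_1,x_2)\in\bR^2,\ z>0\}$ with the no-slip boundary condition,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\p_tU+U\cdot\nabla U-\Delta U+\nabla P=0,\\
&\dv U=0,\\
&U|_{z=0}=0,\qquad U|_{t=0}=U_0.
\end{aligned}
\right.
\end{equation}
The data vary slowly along the wall. They have the form
\begin{equation}\label{data}
U_0=\Big(\frac{u_{0,1}}{\e_1},\ \frac{u_{0,2}}{\e_2},\ w_0\Big)(\e_1x_1,\e_2x_2,z),\qquad 0<\e_1\le\e_2\le1,
\end{equation}
where the profile $(u_0,w_0)=(u_{0,1},u_{0,2},w_0)$ is divergence free. The case $\e_2=1$ is the ill-prepared scaling with one slow variable. The case $\e_1=\e_2$ is the scaling of Prandtl's boundary layer.

Global weak solutions go back to Leray \cite{Leray}. Global smooth solutions exist if the datum is small in a scale invariant space. See Kato \cite{Kato} and Koch and Tataru \cite{KT} for the whole space, and Weissler \cite{Weissler}, Ukai \cite{Ukai} and Cannone, Planchon and Schonbek \cite{CPS} for the half space. For the data \eqref{data}, theorems of this kind need $u_{0,1}$ to be at most of order $\e_1$.

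For large data with a slow variable, the first results concern the well-prepared case, in which the amplitude stays bounded as the slow parameter $\e$ tends to zero. Chemin and Gallagher \cite{CG} proved global regularity in $\bR^3$ for such data by comparison with a family of two dimensional flows. See \cite{CZ,LZ} for developments, and Fujii \cite{Fujii} for a recent result with one large component in $\dot B^{-1}_{\infty,\sigma}(\bR^3)$.

In the ill-prepared case, the component along the slow direction has size $\e^{-1}$. The rescaled system then loses a derivative in the slow variable, as the Prandtl equations do. Chemin, Gallagher and Paicu \cite{CGP} proved global regularity for small analytic profiles when the two fast variables lie in $\mathbb T^2$. They explain that the torus is needed to exclude small nonzero frequencies, and this raised the problem of reaching the same amplitude with a noncompact cross section. In $\bR^3$, Paicu and Z.~Zhang obtained the amplitude $\e^{-1/2}$ in \cite{PZ11}, and $\e^{-\alpha}$ for every $\alpha<1$ in \cite{PZ14}. An inhomogeneous version is in \cite{ZZinhom}. Chen, Han and Lei \cite{CHL} reached the full amplitude in the whole space for generalized equations, under conditions which leave out the classical three dimensional system. With no-slip walls, Paicu, Zhang and Zhang \cite{PZZ} treated the two dimensional strip, where the Poincar\'e inequality gives exponential decay. We know of no theorem at the amplitude $\e^{-1}$ for the classical three dimensional equations in a domain without such a spectral gap.

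As for boundary layer data, Sammartino and Caflisch \cite{SC} justified Prandtl's expansion in the analytic class. Further results on the inviscid limit are in \cite{Maekawa,WWZ,KVW}. These theorems hold on a short time interval. For the Prandtl equations themselves, the lifespan of small analytic solutions was first estimated by Zhang and Zhang \cite{ZZ}. Ignatova and Vicol \cite{IV} proved almost global existence in two dimensions by means of a linearly good unknown, and \cite{PXG} gives a long time result in three dimensions for Gevrey data. To address the global problem, Paicu and P.~Zhang \cite{PZ21} in two dimensions, and Pan and Xu \cite{PX} in the axially symmetric case, used the unknown
\begin{equation}\label{PXunknown}
\p_z\phi+\frac{z}{2(1+t)}\phi ,
\end{equation}
where $\phi$ is a primitive of the tangential velocity in the normal variable. Their idea has three parts. This combination solves a heat equation with a Dirichlet condition. The velocity is recovered from it by a Volterra formula. Its decay in time keeps the total loss of analytic radius finite.

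In this paper we use the last part of that idea, fast decay in time, to solve the problem of the noncompact cross section in the half space. For $\e_2=1$ we obtain global regularity at the full amplitude $\e_1^{-1}$, with neither a power loss nor a logarithmic loss (Theorem \ref{thmain}). The analytic radius is consumed at a rate given by the maximum of the large velocity component. The heat flow in a plane makes this rate $t^{-1}$, which is not integrable, whereas the Dirichlet heat flow in a half plane makes it $t^{-3/2}$. The difficulty is to keep this gain, uniformly in $\e_1$, when the pressure couples components of very different sizes at a no-slip wall.

There are three ingredients. First, we let the large part of the velocity solve a transport--diffusion equation without pressure, so that it stays localized near the wall. An equation of this type defines an approximate solution in \cite{CG}; here the splitting is exact. Second, we use the combination with which Ukai \cite{Ukai} solved the linear Stokes problem. This combination resembles \eqref{PXunknown}, with the tangential frequency in place of the coefficient $z/(2(1+t))$. It removes the harmonic pressure, and the reduced system contains no negative power of $\e_1$ or $\e_2$. Third, we measure the two parts of the velocity with different tangential weights, chosen so that each equation loses only one derivative. The derivative is recovered from a decreasing analytic radius, as in Chemin \cite{Chemin} and \cite{CGP}. All estimates are pointwise in the tangential frequency, in the spirit of Le Jan and Sznitman \cite{LS}.

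The same estimates cover two slow variables. They justify Prandtl's approximation on long time intervals (Theorem \ref{thprandtl}), under a logarithmic condition which is necessary for the estimates (Theorem \ref{thsharp}). The proof depends on the wall, and it does not settle the case of amplitude $\e^{-1}$ in $\bR^3$.

\section{Reformulation of the problem and the main theorems}

\subsection{Reformulation of the equations}

Put $\nabla_h=(\p_1,\p_2)$, $\nabla_\e=(\e_1\p_1,\e_2\p_2,\p_z)$ and $\Delta_\e=\nabla_\e\cdot\nabla_\e$. We look for a solution of \eqref{NS} in the form
\begin{equation}\label{split}
U(t,x_h,z)=\Big[\Big(\frac{u_1}{\e_1},\frac{u_2}{\e_2},0\Big)+v\Big](t,\e_1x_1,\e_2x_2,z),
\end{equation}
where $u=(u_1,u_2)$ and $v=(v_h,v_3)=(v_1,v_2,v_3)$ solve
\begin{equation}\label{uv}
\left\{
\begin{aligned}
&\p_tu-\Delta_\e u=F:=-(u\cdot\nabla_h+v\cdot\nabla_\e)u,\\
&\p_tv-\Delta_\e v+\nabla_\e p=f:=-(u\cdot\nabla_h+v\cdot\nabla_\e)v,\\
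&\nabla_h\cdot u+\nabla_\e\cdot v=0,\\
&(u,v)|_{z=0}=0,\qquad u|_{t=0}=u_0,\quad v|_{t=0}=(0,0,w_0).
\end{aligned}
\right.
\end{equation}
In the slow variables, $U\cdot\nabla$ becomes $u\cdot\nabla_h+v\cdot\nabla_\e$. Hence a solution of \eqref{uv} gives a solution of \eqref{NS} with the datum \eqref{data}.

System \eqref{uv} makes sense for $0\le\e_1\le\e_2\le1$. For $\e_1=\e_2=0$, its first and third equations are the three dimensional Prandtl equations with zero outer flow,
\begin{equation}\label{prandtl}
\p_tu^P-\p_z^2u^P+Q(u^P,u^P)=0,\qquad u^P|_{z=0}=0,\qquad u^P|_{t=0}=u_0,
\end{equation}
where
\[
Q(\varphi,\psi)=\varphi\cdot\nabla_h\psi+W[\varphi]\,\p_z\psi,\qquad W[\varphi]=-\int_0^z\nabla_h\cdot\varphi\,dz'.
\]

\subsection{The linearly good unknown}

A hat denotes the Fourier transform in $x_h$, with dual variable $\xi\in\bR^2$. Set
\[
\kappa=(\e_1\xi_1,\e_2\xi_2),\qquad k=|\kappa|,\qquad \bn=\kappa/k,\qquad L=\p_t+k^2-\p_z^2,
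\]
with $\bn=0$ where $k=0$. We need the two damped primitives
\[
\cT\varphi(z)=\int_0^ze^{-k(z-z')}\varphi(z')\,dz',\qquad
\cT^*\varphi(z)=\int_z^\infty e^{-k(z'-z)}\varphi(z')\,dz'.
\]
They satisfy $(k+\p_z)\cT\varphi=(k-\p_z)\cT^*\varphi=\varphi$. The good unknown is
\begin{equation}\label{defg}
g:=\hat v_h+i\bn\,\hat v_3 .
\end{equation}
By \eqref{defg}, the divergence condition reads
\begin{equation}\label{ode}
(\p_z+k)\hat v_3=-i(\xi\cdot\hat u+\kappa\cdot g).
\end{equation}
Since $v_3$ vanishes on the wall, $v$ is recovered from $(\hat u,g)$ by
\begin{equation}\label{recover}
\hat v_3=-i\,\cT(\xi\cdot\hat u+\kappa\cdot g),\qquad \hat v_h=g-i\bn\,\hat v_3 .
\end{equation}

The second equation of \eqref{uv} gives $Lg=\hat f_h+i\bn\Pi$, where $\Pi=\hat f_3-(\p_z+k)\hat p$. The harmonic pressure $e^{-kz}$ does not contribute to $\Pi$. From $\Delta_\e p=\nabla_h\cdot F+\nabla_\e\cdot f$ we get
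\begin{equation}\label{Piode}
(k-\p_z)\Pi=k\hat f_3+i\kappa\cdot\hat f_h+i\xi\cdot\hat F .
\end{equation}
This leads to the closed system
\begin{equation}\label{ug}
\left\{
\begin{aligned}
&L\hat u=\hat F,\\
&Lg=G:=\hat f_h+i\bn\Pi,\qquad \Pi:=\cT^*\big(k\hat f_3+i\kappa\cdot\hat f_h+i\xi\cdot\hat F\big),\\
&(\hat u,g)|_{z=0}=0,\qquad (\hat u,g)|_{t=0}=(\hat u_0,\,i\bn\,\hat w_0),
\end{aligned}
\right.
\end{equation}
in which $v$ is defined by \eqref{recover}, and $F,f$ by \eqref{uv}. We shall solve \eqref{ug} and then verify that the result solves \eqref{NS}.

\begin{remark}
To compare \eqref{defg} with \eqref{PXunknown}, let $\Phi=(\e_1^{-1}\hat u_1,\e_2^{-1}\hat u_2)$ and let $\phi=\int_0^z\bn\cdot(\Phi+\hat v_h)\,dz'$ be the primitive of the longitudinal velocity. Then $\hat v_3=-ik\phi$ and $\bn\cdot(\Phi+g)=\p_z\phi+k\phi$. The arguments in \cite{PZ21,PX} also use that the flux $\int_0^\infty u\,dz$ vanishes at all times. We cannot impose this, since the wall friction $\p_zu|_{z=0}$ changes the flux. We follow those papers in relying on fast decay in time, and use none of their results.
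\end{remark}

\subsection{Weighted functional spaces and the main results}

Let $\angt=1+t$ and
\begin{gather*}
b=\angt^{1/2},\qquad \sigma=b+z,\qquad \omega=1+\e_2b,\\
|\xi|_*=|\xi_1|+(1-\e_2)|\xi_2|,\qquad \mu=1+bk,\qquad \rho=\mu+|\xi|_* .
\end{gather*}
Both $k$ and $|\xi|_*$ are seminorms in $\xi$. Since $b\ge1$ and $k\ge\e_2|\xi_2|$, we have
\begin{equation}\label{elem}
|\xi|\le\rho,\qquad \frac k\mu\le\frac1b,\qquad
\min\Big\{1,\frac1{bk}\Big\}\le\frac2\mu,\qquad
\rho\ge1+|\xi_1|+\frac\omega2|\xi_2| .
\end{equation}
Fix $\tau_0>0$ and $T\in(0,\infty]$, with $T<\infty$ if $\e_2=0$. The rate of loss of analyticity and the analytic radius are
\begin{equation}\label{radius}
\lambda(t)=\frac1{\angt\,\omega},\qquad
\Lambda_T=1+\int_0^T\lambda\,dt,\qquad
\tau(t)=\tau_0\Big(1-\frac1{2\Lambda_T}\int_0^t\lambda\,ds\Big).
\end{equation}
Thus $\tau_0/2\le\tau\le\tau_0$ on $[0,T)$, and direct integration gives
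\begin{equation}\label{Lambda}
\Lambda_T\le1+\log(1+T),\qquad \Lambda_\infty=1+2\log(1+\e_2^{-1}).
\end{equation}
The two tangential weights are
\[
E=e^{-\tau(t)|\xi|_*}\rho^{-4},\qquad \tE=\frac\rho\mu\,E\ \ge E .
\]
For $\Theta\in\{E,\tE\}$ and a normal weight $m=m(t,z)>0$, define
\[
\|\varphi\|_{\Theta,m}=\sup_{0\le t<T,\ \xi\in\bR^2,\ z\ge0}\ \frac{\rho|\varphi|+b|\p_z\varphi|}{\Theta\,m}.
\]
Let $\cX_T$ be the Banach space of measurable pairs $(\hat u,g)$ that are $C^1$ in $z$, vanish at $z=0$, turn into their complex conjugates under $\xi\mapsto-\xi$, and satisfy
\[
\|(\hat u,g)\|_{\cX_T}:=\|\hat u\|_{E,\,b\sigma^{-3}}+\|g\|_{\tE,\,\sigma^{-1}}<\infty .
\]

\begin{definition}[Admissible profile]
A real field $(u_0,w_0)$ is admissible if it is divergence free and vanishes at $z=0$, and if $\hat u_0,\hat w_0$ are $C^1$ in $z$. Its norm is
\[
\|(u_0,w_0)\|_{\tau_0,\e_2}=\sup_{\xi,z}\ e^{\tau_0|\xi|_*}(1+|\xi|)^5(1+z)^3\big(|\hat u_0|+|\p_z\hat u_0|+|\hat w_0|\big).
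\]
\end{definition}

This norm does not involve $\e_1$, and it is nonincreasing in $\e_2$. For $\e_2=1$ it requires analyticity in $x_1$ only. It is finite, for instance, for the curl of $z^2e^{-z-|x_h|^2}\mathbf c$ with $\mathbf c\in\bR^3$.

\begin{theorem}\label{thmain}
For every $\tau_0>0$ there are constants $c_0,C_0>0$ with the following property. Let $0<\e_1\le\e_2\le1$, and let $(u_0,w_0)$ be an admissible profile with
\begin{equation}\label{small}
\|(u_0,w_0)\|_{\tau_0,\e_2}\le\delta,\qquad \delta\,\log(1+\e_2^{-1})\le c_0 .
\end{equation}
Then \eqref{NS} with the datum \eqref{data} has a global solution $U$, which is smooth for $t>0$ and is the only Leray--Hopf solution. It has the form \eqref{split} with $\|(\hat u,g)\|_{\cX_\infty}\le C_0\delta$. In particular $\tau(t)\ge\tau_0/2$, and for all $t\ge0$,
\begin{equation}\label{decay}
\angt\|u(t)\|_{L^\infty}+\angt^{1/2}\|v(t)\|_{L^\infty}\le\frac{C_0\,\delta}{1+\e_2\angt^{1/2}} .
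\end{equation}
\end{theorem}

\begin{remark}
For $\e_2=1$, condition \eqref{small} describes a fixed ball of profiles. Every profile in this ball generates a global smooth solution from
\[
U_0=(\e^{-1}u_{0,1},\,u_{0,2},\,w_0)(\e x_1,x_2,z)
\]
for every $\e\in(0,1]$. This is the half space counterpart of \cite[Theorem 1]{CGP}. Our norm also requires localization of the profile, which is the source of the decay in time.
\end{remark}

\begin{remark}
These data are large. For the Dirichlet heat semigroup,
\[
\sup_{t>0}t^{1/2}\|e^{t\Delta}U_0\|_{L^\infty}\ge\e_1^{-1}\|e^{\Delta_\e}u_{0,1}\|_{L^\infty}.
\]
If $u_{0,1}\neq0$, the last norm is a continuous positive function of $(\e_1,\e_2)\in[0,1]^2$. The left side is therefore at least of order $\e_1^{-1}$.
\end{remark}

\begin{remark}\label{remnu}
Let $\nu=\e_1^2$ and $\ell=\e_1/\e_2\in[\sqrt\nu,1]$. The field $U^\nu(t,X)=\e_1U(t,X/\e_1)$ solves the Navier--Stokes equations with viscosity $\nu$ and datum
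\[
(u_{0,1},\ \ell u_{0,2},\ \sqrt\nu\,w_0)\big(X_1,\ X_2/\ell,\ X_3/\sqrt\nu\big).
\]
Thus a layer of length $1$, width $\ell$ and thickness $\sqrt\nu$ stays regular for all time if its amplitude is below $c_0/\log(1+\ell/\sqrt\nu)$. When $\ell=\sqrt\nu$, this threshold is independent of the viscosity.
\end{remark}

For $\ell=1$ we can also identify the leading term of the flow.

\begin{theorem}\label{thprandtl}
For every $\tau_0>0$ there are constants $c_1,C_1>0$ with the following property. Let $0<\nu\le1/4$ and $1\le T\le1/\nu$, and let $(u_0,w_0)$ be an admissible profile with
\[
\|(u_0,w_0)\|_{\tau_0,0}\le\delta,\qquad \delta\log(2+T)\le c_1 .
\]
Then \eqref{prandtl} has a tangentially analytic solution $u^P$ on $[0,T)$, independent of $\nu$. The no-slip Navier--Stokes solution $U^\nu$ with viscosity $\nu$ and datum $(u_0,\sqrt\nu\,w_0)(X_h,X_3/\sqrt\nu)$ is smooth on $(0,T)$, and
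\begin{equation}\label{approx}
\big\|U^\nu(t)-(u^P,0)(t,X_h,X_3/\sqrt\nu)\big\|_{L^\infty}\le C_1\sqrt\nu\,\angt^{-1/2},\qquad 0\le t<T .
\end{equation}
If $T=1/\nu$, then $U^\nu$ is global and $\|U^\nu(t)\|_{L^\infty}\le C_1\sqrt\nu\,\angt^{-1/2}$ for $t\ge T$.
\end{theorem}

The last theorem shows that the logarithm in \eqref{small} cannot be removed from the estimates. Call $(u,v)$ \emph{symmetric} if $u_j$ and $v_j$ are odd in $x_j$ and even in the other tangential variable for $j=1,2$, and $v_3$ is even in both.

\begin{theorem}\label{thsharp}
For every $K\ge1$ there is a constant $C_K$ with the following property. Let $0<\delta\le1$ and $0<\e_1\le\e_2\le1$. Let $(u,v)$ be a symmetric solution of \eqref{uv} on $[0,\e_2^{-1}]$ with
\begin{equation}\label{moment}
-\int_0^\infty z\,(\nabla_h\cdot u_0)(0,z)\,dz=\delta .
\end{equation}
Suppose that for $|\gamma|\le3$ the following derivatives are continuous and satisfy
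\begin{equation}\label{Kbound}
|\p_h^\gamma u|+b|\p_h^\gamma\p_zu|\le K\delta\,b\sigma^{-3},\qquad |\p_h^\gamma v|\le K\delta\,b^{-1}.
\end{equation}
Then $\delta\log(1+\e_2^{-1})\le C_K$.
\end{theorem}

\begin{remark}
An example is $u_0=\delta\chi'\nabla_h\psi$, $w_0=-\delta\chi\Delta_h\psi$, with $\chi=z^2e^{-z}$ and $\psi=-\frac18e^{-|x_h|^2}$. Let $\e_2\le1/2$. If $\delta\log(1+\e_2^{-1})$ is small, our construction gives a symmetric solution satisfying \eqref{Kbound} with a fixed $K$, by Lemma \ref{lemv} below. Theorem \ref{thsharp} says that no fixed $K$ works when this product becomes large. It does not assert that a singularity forms.
\end{remark}

We write $A\ls B$ for $A\le CB$, where $C$ depends at most on $\tau_0$. Such constants never depend on $\e_1$, $\e_2$, $\delta$ or $T$. The symbol $*$ between two functions denotes convolution in $\xi$.

\section{A priori estimates and proof of the global regularity}

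We first recall the classical regularity and uniqueness theorem of Prodi, Serrin and Ladyzhenskaya, in the special case that we need.

\begin{theorem}[see {\cite[Chapter V, Section 1]{Sohr}}]\label{thserrin}
Let $U\in L^\infty(0,T;H^1_0(\bR^3_+))$ be a divergence free weak solution of \eqref{NS}, with $U(t)\to U_0$ in $L^2$ as $t\to0$. Then $U$ satisfies the energy equality and is smooth on $(0,T)\times\overline{\bR^3_+}$. Every Leray--Hopf solution with datum $U_0$ coincides with $U$ on $[0,T)$.
\end{theorem}

It is therefore enough to construct one solution with good bounds. This is the role of the next proposition, which allows the parameters to vanish.

\begin{proposition}\label{prop}
There are constants $c,C>0$, depending only on $\tau_0$, with the following property. Let $0\le\e_1\le\e_2\le1$, and let $(u_0,w_0)$ be admissible with
\[
\|(u_0,w_0)\|_{\tau_0,\e_2}\le\delta,\qquad \delta\Lambda_T\le c .
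\]
Then the Picard iterates for \eqref{ug} converge in $\cX_T$ to a solution with $\|(\hat u,g)\|_{\cX_T}\le C\delta$.
\end{proposition}

The proof needs bounds for the velocity, for the heat flow and for the nonlinear terms.

\subsection{Bounds on the velocity in terms of $\hat u$ and $g$}

The field $v$ is not localized near the wall uniformly in $k$, because $\cT$ produces a tail $e^{-kz}$. Its gradient $\nabla_\e v$ does decay uniformly in $k$, and this will be enough.

\begin{lemma}\label{lemv}
Let $A=\|(\hat u,g)\|_{\cX_T}$, and define $v$ by \eqref{recover}. Then
\begin{gather}
|\hat u|+|\widehat{\nabla_hu}|+b|\widehat{\nabla_\e u}|\ls AE\,b\sigma^{-3},\label{bu}\\
|\hat v|\ls\frac{AE}{b\mu},\qquad k|\hat v|\ls\frac{AE}{b\sigma},\label{bv}\\
|\widehat{\nabla_hv}|\ls\frac{A\tE}{b},\qquad |\widehat{\nabla_\e v}|\ls\frac{A\tE}{b\sigma}.\label{bdv}
\end{gather}
\end{lemma}

\begin{proof}
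Estimate \eqref{bu} follows from the definition of the norm, since $1$, $|\xi|$ and $bk$ are all at most $\rho$. The definition also gives $|g|\le AE\mu^{-1}\sigma^{-1}$. By \eqref{elem}, $g$ satisfies both bounds in \eqref{bv}, so it remains to prove them for $\hat v_3$.

Put $D=\xi\cdot\hat u+\kappa\cdot g$. Then $|\hat v_3|\le\cT|D|$ and
\begin{equation}\label{bD}
|D|\le AE\Big(\frac b{\sigma^3}+\frac k{\mu\sigma}\Big)\le\frac{2AE}{b\sigma}.
\end{equation}
We have $\int_0^\infty b\sigma^{-3}dz=1/(2b)$, $\sigma\ge b$ and $k\cT1\le1$. Therefore
\[
\cT(b\sigma^{-3})\le\min\Big\{\frac1b,\frac1{kb^2}\Big\}\le\frac2{b\mu},\qquad
\cT(k\sigma^{-1})\le\frac1b .
\]
This proves the first bound in \eqref{bv}.

If $z\le b$, the second bound follows from the first, because $k/\mu\le1/b\le2/\sigma$. Let $z\ge b$, so that $\sigma\le2z$, and split the integral $\cT|D|$ at $z'=z/2$. For $z'\ge z/2$ we have $\sigma(t,z')\ge\sigma(t,z)/2$. By \eqref{bD}, this part contributes at most $4AE/(b\sigma)$ to $k|\hat v_3|$. The part $z'\le z/2$ contributes at most
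\[
AE\,ke^{-kz/2}\Big(\frac1b+\frac{kz}b\Big)
=\frac{AE}{bz}\,kz(1+kz)e^{-kz/2}\ls\frac{AE}{b\sigma}.
\]
Thus \eqref{bv} holds.

The first bound in \eqref{bdv} follows from \eqref{bv} and $|\xi|\le\rho$. By \eqref{ode}, \eqref{bv} and \eqref{bD},
\[
|\p_z\hat v_3|\le k|\hat v_3|+|D|\ls\frac{AE}{b\sigma}.
\]
Finally $|\p_z\hat v_h|\le|\p_zg|+|\p_z\hat v_3|$ and $|\p_zg|\le A\tE/(b\sigma)$. Since $E\le\tE$, the second bound in \eqref{bdv} follows.
\end{proof}

\subsection{Weighted estimates for the Dirichlet heat flow}

Let $\Gamma_r(z)=(4\pi r)^{-1/2}e^{-z^2/4r}$, and let $H_r(z,z')=\Gamma_r(z-z')-\Gamma_r(z+z')$ be the Dirichlet heat kernel of the half line. The next lemma is where the wall improves the decay. It would be false for the weight $b\sigma^{-3}$ with the Neumann kernel.

\begin{lemma}\label{lemheat}
Let $m$ be one of the weights $b\sigma^{-3}$, $b\sigma^{-2}$, $\sigma^{-1}$. For $0\le s<t$ and $r=t-s$,
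\[
\int_0^\infty\big(|H_r(z,z')|+\sqrt r\,|\p_zH_r(z,z')|\big)\,m(s,z')\,dz'\ls m(t,z).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{kernel}
|H_r|+\sqrt r\,|\p_zH_r|\ls\frac1{\sqrt r}\min\Big\{1,\frac{z'}{\sqrt r}\Big\}e^{-(z-z')^2/8r}.
\end{equation}
For $z'\ge\sqrt r$, this follows by estimating the two Gaussians separately and using $z+z'\ge|z-z'|$. For $z'\le\sqrt r$, it follows from the mean value theorem on $[z-z',z+z']$.

First consider the set where $\sigma(s,z')\ge\sqrt r$. There $\sigma(t,z')\le\sigma(s,z')+\sqrt r\le2\sigma(s,z')$. Since $b(s)\le b(t)$ and $\sqrt r\le b(t)$, we obtain
\begin{equation}\label{peetre}
m(s,z')\le8\,m(t,z')\le8\Big(1+\frac{|z-z'|}{\sqrt r}\Big)^3m(t,z).
\end{equation}
By \eqref{kernel}, the contribution of this set is $\ls m(t,z)$.

On the remaining set, $z'<\sqrt r$ and $b(s)<\sqrt r$. If it is not empty, then $r\le b(t)^2\le2r$. By \eqref{kernel}, its contribution is bounded by a constant times
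\[
\frac1r\,e^{-z^2/16r}\int_0^{\sqrt r}z'm(s,z')\,dz' .
\]
The integral is at most $1/2$ for $m=b\sigma^{-3}$, and at most $\sqrt r$ for the other two weights. In all cases it is $\ls r\,m(t,0)$. We conclude because $e^{-z^2/16r}m(t,0)\ls m(t,z)$.
\end{proof}

Define the solution operators of $L$ with the Dirichlet condition by
\[
\cH(t)\varphi(z)=e^{-k^2t}\int_0^\infty H_t(z,z')\varphi(z')\,dz',\qquad
\cD S(t)=\int_0^t\cH(t-s)S(s)\,ds .
\]

\begin{lemma}\label{lemlin}
Let $\Theta\in\{E,\tE\}$, and let $m$ be as in Lemma \ref{lemheat}.
\begin{itemize}
\item[(i)] If $\varphi|_{z=0}=0$ and $\rho|\varphi|+|\p_z\varphi|\le\Theta m$ at $t=0$, then $\|\cH(t)\varphi\|_{\Theta,m}\ls1$.
\item[(ii)] If $|S|\le\lambda\,\Theta\,m$ on $[0,T)$, then $\|\cD S\|_{\Theta,m}\ls\Lambda_T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s<t$. Since $b(t)-b(s)\le\sqrt{t-s}$, both $\rho(t)/\rho(s)$ and $\mu(t)/\mu(s)$ lie between $1$ and $1+k\sqrt{t-s}$. Half of the factor $e^{-k^2(t-s)}$ absorbs five powers of the latter quantity. Hence
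\begin{equation}\label{shift}
e^{-k^2(t-s)}\Theta(s)\ls e^{-k^2(t-s)/2}\,e^{-(\tau(s)-\tau(t))|\xi|_*}\,\frac{\rho(s)}{\rho(t)}\,\Theta(t).
\end{equation}

(i) Lemma \ref{lemheat} and \eqref{shift}, both with $s=0$, bound $\rho|\cH(t)\varphi|$ for all $t$, and $b|\p_z\cH(t)\varphi|$ for $t\ge1$. For $t<1$ we integrate by parts, using $\varphi|_{z=0}=0$, and find
\[
|\p_z\cH(t)\varphi|\le2e^{-k^2t}\int_0^\infty\Gamma_t(z-z')|\p_z\varphi(z')|\,dz' .
\]
Here $\sigma(0,z')\ge1\ge\sqrt t$. So \eqref{peetre} holds for all $z'$, and with \eqref{shift} it gives the claim.

(ii) By Lemma \ref{lemheat} and \eqref{shift},
\[
\frac{\rho|\cD S|}{\Theta m}(t)\ls\int_0^t\lambda(s)\big(1+b(s)k+|\xi|_*\big)e^{-k^2(t-s)/2}e^{-(\tau(s)-\tau(t))|\xi|_*}\,ds .
\]
The term $1$ contributes at most $\Lambda_T$. For the second term we use $\lambda(s)b(s)\le s^{-1/2}$ and $ke^{-k^2(t-s)/2}\le(t-s)^{-1/2}$, so it contributes at most $\pi$. For the third term, \eqref{radius} gives $\lambda=-2\Lambda_T\dot\tau/\tau_0$, and therefore
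\[
\int_0^t\lambda(s)|\xi|_*e^{-(\tau(s)-\tau(t))|\xi|_*}\,ds\le\frac{2\Lambda_T}{\tau_0}.
\]

For the normal derivative, the same two estimates give
\[
\frac{b|\p_z\cD S|}{\Theta m}(t)\ls b(t)\int_0^t\frac{\lambda(s)}{\sqrt{t-s}}\,ds .
\]
On $[t/2,t]$ we have $\lambda(s)\le2/\angt$, so this part is $\ls1$. The part on $[0,t/2]$ is at most $b(t)\sqrt{2/t}\,\min\{t,\Lambda_T\}\ls\Lambda_T$.
\end{proof}

\subsection{Proof of Proposition \ref{prop} and Theorem \ref{thmain}}

The nonlinear terms come from a bilinear map. Take $Z=(\hat u,g)$ and $Z'=(\hat u',g')$ in $\cX_T$, and let $v,v'$ be given by \eqref{recover}. Set
\begin{equation}\label{bilinear}
F=-(u\cdot\nabla_h+v\cdot\nabla_\e)u',\qquad f=-(u\cdot\nabla_h+v\cdot\nabla_\e)v',
\end{equation}
and define $G$ from $F$ and $f$ as in \eqref{ug}.

\begin{proposition}[Estimates of the nonlinear terms]\label{propnon}
Let $A=\|Z\|_{\cX_T}$ and $A'=\|Z'\|_{\cX_T}$. Then
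\[
|\hat F|\ls AA'\,\lambda\,E\,b\sigma^{-3},\qquad |\hat f|+|G|\ls AA'\,\lambda\,\tE\,\sigma^{-1}.
\]
\end{proposition}

We prove this in Section \ref{secnon} and use it now.

\subsubsection*{Proof of Proposition \ref{prop}}

The integral form of \eqref{ug} is
\[
Z=Z^0+\mathcal B(Z,Z),\qquad Z^0=\cH(t)(\hat u_0,\,i\bn\,\hat w_0),\qquad \mathcal B(Z,Z')=(\cD\hat F,\cD G).
\]
At $t=0$ we have $\rho\ls1+|\xi|$ and $\p_z\hat w_0=-i\xi\cdot\hat u_0$. The hypothesis on the profile thus gives
\[
\rho\big(|\hat u_0|+|\hat w_0|\big)+|\p_z\hat u_0|+|\p_z\hat w_0|\ls\delta E\sigma^{-3}\qquad\text{at }t=0 .
\]
By Lemma \ref{lemlin} and Proposition \ref{propnon}, there is $C_*=C_*(\tau_0)$ such that
\[
\|Z^0\|_{\cX_T}\le C_*\delta,\qquad
\|\mathcal B(Z,Z')\|_{\cX_T}\le C_*\Lambda_T\|Z\|_{\cX_T}\|Z'\|_{\cX_T}.
\]
If $8C_*^2\delta\Lambda_T\le1$, then $Z\mapsto Z^0+\mathcal B(Z,Z)$ maps the closed ball of radius $2C_*\delta$ into itself, with Lipschitz constant at most $1/2$. Its fixed point solves \eqref{ug} for every $\xi$, in the sense of distributions in $(t,z)$. \qed

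\subsubsection*{Proof of Theorem \ref{thmain}}

By \eqref{Lambda}, $\Lambda_\infty\le4\log(1+\e_2^{-1})$. So Proposition \ref{prop} applies with $T=\infty$ if $c_0=c/4$. Define $v$ by \eqref{recover} and $U$ by \eqref{split}. These fields are real, by the symmetry imposed in $\cX_T$.

\emph{The equations.} By \eqref{recover}, $v$ vanishes on the wall and \eqref{ode} holds. The latter is the divergence condition in \eqref{uv}. At $t=0$ we get $\hat v_3=\cT(\p_z+k)\hat w_0=\hat w_0$ and $\hat v_h=0$, as required.

Fix $\xi\ne0$, so that $k>0$, and define the distribution $\hat p=k^{-1}(L\hat v_3-\Pi)$. Then
\[
L\hat v_h=Lg-i\bn L\hat v_3=\hat f_h-i\kappa\hat p .
\]
Applying $L$ to \eqref{ode} and using \eqref{ug}, we obtain
\[
(\p_z+k)L\hat v_3=-i\xi\cdot\hat F-i\kappa\cdot\hat f_h+k\Pi=\p_z\Pi+k\hat f_3 ,
\]
where the last equality is \eqref{Piode}. Division by $k$ gives $L\hat v_3+\p_z\hat p=\hat f_3$. Hence $L\hat v-\hat f=-(i\kappa,\p_z)\hat p$ for every $\xi\neq0$. This expression annihilates the Fourier transform of any test field $\varphi$ with $\nabla_\e\cdot\varphi=0$. Integrating in $\xi$, and using also $L\hat u=\hat F$, we see that $U$ is a weak solution of \eqref{NS}.

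\emph{Regularity.} By \eqref{bv}, $|\hat v|\ls\delta E\min\{1,(k\sigma)^{-1}\}$. Thus
\[
\int_0^\infty|\hat v|^2dz\ls\delta^2E^2k^{-1}.
\]
The right side is integrable in $\xi$, uniformly in $t$, because $k\ge\e_1|\xi|$. Together with \eqref{bu} and \eqref{bdv}, this gives $U\in L^\infty(0,\infty;H^1_0)$. As $t\to0$, the functions $\hat u$, $g$ and $\hat v$ converge pointwise to their initial values. Dominated convergence then gives $U(t)\to U_0$ in $L^2$. Theorem \ref{thserrin} yields smoothness and uniqueness.

\emph{Decay.} The last inequality in \eqref{elem} gives $\int E\,d\xi\ls\omega^{-1}$. Integrating \eqref{bu} and \eqref{bv} in $\xi$ proves \eqref{decay}. \qed

\begin{remark}\label{remT}
For finite $T$, the same proof gives a smooth solution of \eqref{NS} on $(0,T)$ whenever $\e_1>0$ and $\delta\Lambda_T\le c$.
\end{remark}

\section{Technical estimates of the nonlinear terms}\label{secnon}

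We start with the action of convolution on the tangential weights. The factor $\omega^{-1}$ expresses the spreading of the solution in $x_2$.

\begin{lemma}\label{lemconv}
We have $E*E\ls\omega^{-1}E$ and $E*\tE\ls\omega^{-1}\tE$.
\end{lemma}

\begin{proof}
By the last inequality in \eqref{elem},
\begin{equation}\label{vol}
\int_{\bR^2}\rho^{-3}\,d\xi\ls\omega^{-1}.
\end{equation}
Let $\xi=\xi'+\xi''$, and mark the values of the weights at $\xi'$ and $\xi''$ by primes. Since $k$ and $|\cdot|_*$ are seminorms,
\[
e^{-\tau|\xi'|_*}e^{-\tau|\xi''|_*}\le e^{-\tau|\xi|_*},\qquad \rho\le\rho'+\rho'',\qquad \mu\le\mu'\mu'' .
\]
One of $\rho',\rho''$ is at least $\rho/2$. Hence
\[
(\rho')^{-4}(\rho'')^{-4}\le16\rho^{-4}\big((\rho')^{-4}+(\rho'')^{-4}\big),
\]
and \eqref{vol} gives the first estimate.

For the second we must bound $J=(\rho')^{-4}(\rho'')^{-3}(\mu'')^{-1}$. If $\rho'\ge\rho/2$, then $\mu\le\rho$ gives
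\[
J\le16\rho^{-4}(\rho'')^{-3}\le16\rho^{-3}\mu^{-1}(\rho'')^{-3}.
\]
If $\rho''\ge\rho/2$, then $(\mu'')^{-1}\le\mu'\mu^{-1}\le\rho'\mu^{-1}$ gives
\[
J\le8\rho^{-3}\mu^{-1}(\rho')^{-3}.
\]
We conclude by \eqref{vol} again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propnon}]
Each product in \eqref{bilinear} is a convolution in $\xi$ at fixed $(t,z)$. We bound the factors by Lemma \ref{lemv} and apply Lemma \ref{lemconv}. Recall that $\sigma\ge b$ and $\lambda=b^{-2}\omega^{-1}$.

\smallskip
\noindent{\bf Estimate for $F$.} By \eqref{bu} and the first bound in \eqref{bv},
\[
|\hat F|\ls AA'\,(E*E)\Big(\frac b{\sigma^3}\cdot\frac b{\sigma^3}+\frac1b\cdot\frac1{\sigma^3}\Big)
\ls AA'\,\lambda\,E\,\frac b{\sigma^3}.
\]

\noindent{\bf Estimate for $f$.} The decay in $z$ comes from $u$ in the term $u\cdot\nabla_hv'$, and from $\nabla_\e v'$ in the term $v\cdot\nabla_\e v'$. By \eqref{bu}, \eqref{bv} and \eqref{bdv},
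\[
|\hat f|\ls AA'\,(E*\tE)\Big(\frac b{\sigma^3}\cdot\frac1b+\frac1b\cdot\frac1{b\sigma}\Big)
\ls AA'\,\lambda\,\tE\,\frac1\sigma .
\]

\noindent{\bf Estimate for $\Pi$.} Since $\sigma^{-1}$ decreases in $z$, we have $k\cT^*(\sigma^{-1})\le\sigma^{-1}$. So $\cT^*(k\hat f_3+i\kappa\cdot\hat f_h)$ obeys the same bound as $\hat f$. For the remaining term, \eqref{elem} gives
\[
\cT^*(b\sigma^{-3})\le\min\Big\{\frac b{\sigma^2},\frac b{k\sigma^3}\Big\}
\le\frac1\sigma\min\Big\{1,\frac1{bk}\Big\}\le\frac2{\mu\sigma}.
\]
Using $|\xi|\le\rho$ and the estimate for $F$, we get
\[
|\cT^*(\xi\cdot\hat F)|\ls AA'\,\lambda\,E\,\frac\rho{\mu\sigma}=AA'\,\lambda\,\tE\,\frac1\sigma .
\]
This term determines the choice of the weight $\tE$. Since $|G|\le|\hat f|+|\Pi|$, the proof is complete.
\end{proof}

\section{The Prandtl approximation and the logarithmic threshold}

\subsection{Proof of Theorem \ref{thprandtl}}

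Let $\e=\sqrt\nu\le1/2$ and $\Lambda=1+\log(1+T)\le2\log(2+T)$. If $c_1$ is small, then \eqref{Lambda} allows us to apply Proposition \ref{prop} twice on $[0,T)$.

For $\e_1=\e_2=0$ we have $k=0$ and $\bn=0$, so all Picard iterates have $g=0$, $v_h=0$ and $v_3=W[u]$. Their limit is a solution $u^P$ of \eqref{prandtl} that does not depend on $\nu$. For $\e_1=\e_2=\e$ we obtain a solution $(u,v)$ of \eqref{uv}. By Remarks \ref{remnu} and \ref{remT},
\begin{equation}\label{Unu}
U^\nu(t,X)=\big[(u,0)+\e v\big](t,X_h,X_3/\e)
\end{equation}
is the smooth Navier--Stokes solution with viscosity $\nu$.

In the rest of the proof, $\rho^0$ and $E^0$ denote the weights $\rho$ and $E$ for $\e_1=\e_2=0$, with $\tau_0/8$ in place of $\tau_0$. For these parameters, $\omega=1$, $\lambda=b^{-2}$ and $\Lambda_T=\Lambda$. Both solutions above satisfy $\tau|\xi|_*\ge\tau_0(|\xi_1|+|\xi_2|)/4$. The spare exponential absorbs powers of $\xi$, so Lemma \ref{lemv} gives, for $\varphi=u$ and $\varphi=u^P$,
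\begin{equation}\label{both}
(\rho^0)^2\big(|\hat\varphi|+b|\p_z\hat\varphi|\big)\ls\delta E^0b\sigma^{-3},\qquad
\rho^0|\hat v|\ls\delta E^0b^{-1}.
\end{equation}
In particular, the difference $d=u-u^P$ has a finite norm $B=\|\hat d\|_{E^0,\,b\sigma^{-2}}$.

Since $v_3=W[u]+\e W[v_h]$, this difference solves
\[
\p_td-\p_z^2d=R-Q(u,d)-Q(d,u^P),\qquad d|_{z=0}=0,\qquad d|_{t=0}=0,
\]
where
\[
R=\e^2\Delta_hu-\e\,v_h\cdot\nabla_hu-\e\,W[v_h]\,\p_zu .
\]
Integration in $z$ gives
\[
|\widehat{W[u]}|\ls\delta E^0b^{-1},\qquad
|\widehat{W[v_h]}|\ls\delta E^0zb^{-1},\qquad
|\widehat{W[d]}|\le BE^0 .
\]
We have $\delta\le1$, and $\e b\le\sqrt2$ because $T\le\e^{-2}$. Hence \eqref{both} and Lemma \ref{lemconv} yield
\begin{align*}
|\hat R|&\ls E^0\Big(\frac{\e^2\delta b}{\sigma^3}+\frac{\e\delta^2}{\sigma^3}+\frac{\e\delta^2z}{b\sigma^3}\Big)
\ls\frac{\e\delta}{b^2}\,E^0\,\frac b{\sigma^2},\\
|\widehat{Q(u,d)}|+|\widehat{Q(d,u^P)}|&\ls\delta BE^0\Big(\frac{b^2}{\sigma^5}+\frac1{b\sigma^2}+\frac1{\sigma^3}\Big)
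\ls\frac{\delta B}{b^2}\,E^0\,\frac b{\sigma^2}.
\end{align*}
For each $\xi$, $\hat d$ is a bounded solution of the heat equation with this source, so it is given by Duhamel's formula. Lemma \ref{lemlin}(ii) gives $B\ls\Lambda\delta(\e+B)$. For small $c_1$ the last term is absorbed, and $B\ls\e$. Therefore
\[
\|d(t)\|_{L^\infty}+\e\|v(t)\|_{L^\infty}\ls\e b^{-1}.
\]
In view of \eqref{Unu}, this is \eqref{approx}.

If $T=1/\nu$ and $c_1\le c_0$, then \eqref{small} holds with $\e_2=\e$, and $U^\nu$ is global by Theorem \ref{thmain}. For $t\ge T$ we have $b^{-1}\le\e$, and \eqref{decay} gives $\|U^\nu(t)\|_{L^\infty}\ls b^{-2}+\e b^{-1}\ls\e b^{-1}$. \qed

\subsection{Proof of Theorem \ref{thsharp}}

We restrict the equations to the axis of symmetry, as E and Engquist \cite{EE} did for the Prandtl equations. We then follow a moment, in the manner of Fujita's method \cite{Fujita} for semilinear heat equations. Write $\e=\e_2$. Since $\delta\le1$, we may assume that $\e$ is small in terms of $K$. Below, $C$ is an absolute constant.

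On the axis $x_h=0$, put $a_j=-\p_ju_j$ for $j=1,2$, and $a=a_1+a_2$. By symmetry, $u$, $v_h$, $\p_1u_2$ and $\p_2u_1$ vanish on the axis. Apply $-\p_j$ to the equation for $u_j$, set $x_h=0$ and sum over $j$. This gives
\begin{equation}\label{trace}
\p_ta-\p_z^2a+v_3\p_za=a_1^2+a_2^2+r,\qquad a|_{z=0}=0,
\end{equation}
where
\[
r=-\sum_{j=1}^2\e_j(\p_jv_j)a_j-(\e_1^2\p_1^2+\e_2^2\p_2^2)\nabla_h\cdot u .
\]
By \eqref{Kbound},
\begin{equation}\label{abound}
|a|+b|\p_za|\le2K\delta\,b\sigma^{-3},\qquad |r|\le CK^2\delta\,(\e b^{-1}+\e^2)\,b\sigma^{-3}.
\end{equation}
The divergence condition and \eqref{Kbound} give
\begin{equation}\label{v3axis}
|\p_zv_3-a|\le2\e K\delta b^{-1},\qquad \Big|v_3-\int_0^za\,dz'\Big|\le2\e K\delta\,zb^{-1}.
\end{equation}

Let $M(t)=\int_0^\infty za\,dz$. By \eqref{moment}, $M(0)=\delta$. Since $\int_0^\infty zb\sigma^{-3}dz=1/2$, we also have $M\le K\delta$. Multiply \eqref{trace} by $z$ and integrate by parts. The boundary terms vanish by \eqref{abound} and $a|_{z=0}=0$, so
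\[
M'=\int_0^\infty z(a_1^2+a_2^2+r)\,dz+\int_0^\infty a\,(v_3+z\p_zv_3)\,dz .
\]
By \eqref{v3axis}, the last integral equals
\[
\frac12\Big(\int_0^\infty a\,dz\Big)^2+\int_0^\infty za^2\,dz
\]
up to an error of at most $CK^2\delta\e b^{-1}$. Hence
\[
M'\ge\int_0^\infty za^2\,dz-CK^2\delta\,(\e b^{-1}+\e^2).
\]
The integral of the error term over $[0,\e^{-1}]$ is at most $CK^2\delta\e^{1/2}$, which is below $\delta/2$ for small $\e$. Therefore
\begin{equation}\label{Mlower}
M(t)\ge\frac\delta2+\int_0^t\!\!\int_0^\infty za^2\,dz\,ds,\qquad 0\le t\le\e^{-1}.
\end{equation}

By \eqref{abound}, $\int_{8Kb}^\infty z|a|\,dz\le\delta/4$. Since $M\ge\delta/2$, the Cauchy--Schwarz inequality yields
\[
\frac{\delta^2}{16}\le\Big(\int_0^{8Kb}za\,dz\Big)^2\le32K^2\angt\int_0^\infty za^2\,dz .
\]
Inserting this in \eqref{Mlower} at $t=\e^{-1}$ and using $M\le K\delta$, we obtain
\[
K\delta\ge\frac{\delta^2}{512K^2}\log(1+\e^{-1}).
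\]
Thus $\delta\log(1+\e^{-1})\le512K^3$, which proves the theorem. \qed

\end{document}
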